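# A short proof of the phase transition for the shark random swim

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shark random swim is a random walk with isotropic $\alpha$-stable steps which, with probability $p$, repeats a uniformly chosen earlier step. Businger found its scaling limits in the three regimes $\alpha p>1$, $\alpha p<1$ and $\alpha p=1$. We give a short, self-contained proof of all three, including the convergence of finite-dimensional distributions, in every dimension. The walk is written as a sum of independent Yule processes read on a random clock. For $\alpha p>1$ the result follows by dominated convergence. For $\alpha p\le1$ one estimate replaces the clock by a deterministic one, and the walk becomes a sum of independent terms.

## 1. The theorem and earlier proofs

Fix $d\ge1$, $\alpha\in(0,2]$ and $p\in(0,1)$, and put $q=1-p$. Let $\xi_1,\xi_2,\dots$ be i.i.d. vectors in $\mathbb R^d$ with
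$$\mathbb E e^{i\langle\theta,\xi_1\rangle}=e^{-|\theta|^\alpha}.$$
Let $\varepsilon_1=1$, and let $\varepsilon_2,\varepsilon_3,\dots$ be i.i.d. Bernoulli variables with mean $q$, independent of the $\xi_k$.

Each step of the walk gets a label. If $\varepsilon_n=1$, step $n$ gets the new label $n$. If $\varepsilon_n=0$, it copies the label of a uniformly chosen earlier step. A step with label $k$ equals $\xi_k$. The position after $n$ steps is therefore
$$S_n=\sum_{k\le n}N_k(n)\,\xi_k,$$
where $N_k(n)$, the size of the $k$-th *cluster*, is the number of the first $n$ steps that have label $k$.

Let $Z$ be a standard Yule process: $Z(0)=1$, and each individual gives birth at rate 1. We set $Z(s)=0$ for $s<0$.

**Theorem** (Businger [9]). *As $n\to\infty$, the following hold.*

**(a)** *Let $\alpha p>1$. Almost surely, the limits $X_k=\lim_n n^{-p}N_k(n)$ exist and the series $V=\sum_kX_k\xi_k$ converges. For every $t>0$,*
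$$n^{-p}S_{\lfloor nt\rfloor}\to t^pV\quad\text{in probability.}$$

**(b)** *Let $\alpha p<1$. The finite-dimensional distributions of $(n^{-1/\alpha}S_{\lfloor nt\rfloor})_{t>0}$ converge to those of the strictly $\alpha$-stable process $\Sigma$ given by*
$$\mathbb E\exp\Big(i\sum_j\langle\theta_j,\Sigma(t_j)\rangle\Big)=\exp\Big(-q\int_0^\infty\mathbb E\Big|\sum_jZ\big(p\log\tfrac{t_j}{x}\big)\theta_j\Big|^\alpha dx\Big).\tag{1}$$

**(c)** *Let $\alpha p=1$. The finite-dimensional distributions of $((n^t\log n)^{-1/\alpha}S_{\lfloor n^t\rfloor})_{t>0}$ converge to those of the Lévy process whose characteristic function at time $t$ is*
$$\exp\big(-t\,q\,\Gamma(1+\alpha)\,|\theta|^\alpha\big).$$

At $t=0$ all three limits are trivially zero.

This statement contains Theorems 1–5 of the extended arXiv version of [9], where the multi-time results are given for $d=1$. The substitution $y=qx$ turns (1) into Businger's stable integral. For a single time, the exponent becomes $-t\,c(\alpha,p)|\theta|^\alpha$ with
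$$c(\alpha,p)=\int_0^q\mathbb E\big[Z(p\log(q/y))^\alpha\big]\,dy .$$
This is her constant, since $Z(p\log(q/y))$ is geometric with parameter $(y/q)^p$. The exponent $1/\alpha$ in (c), present in her Theorem 3, is missing from her Theorem 5 by a misprint.

### Earlier proofs

- Businger [9] uses Pólya urns, Kürsten's moment formulas [11], and the cluster limits of Baur and Bertoin [5]. Parts (b) and (c) take four second-moment arguments. Each needs auxiliary events of high probability, a fourth-moment bound, and an estimate of covariances between clusters. Baur [4] develops her approach for a more general model.
- Bertoin's theorem on noise reinforced Lévy processes [6] contains (b). Its proof uses propagation of chaos for the empirical measure of the processes $N_k(\cdot)$, together with a uniform integrability estimate.
- Bertoin [8] extends the one-time results off criticality to more general steps. Hu and Dong [10] treat the one-time subcritical limit through randomly weighted sums and moment recursions for the numbers of clusters of each size.
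- For $\alpha=2$, Bertoin [7] gives short proofs of the asymptotics of $\sum_kN_k(n)^2$, which yield the one-time statements. He uses the Yule–Simon law of large numbers below criticality, a martingale with a third-moment estimate at criticality, and [5] above it.

For $\alpha<2$, the only proofs of (c) that I know are those of [9] and [4].

### What is new

The contribution is the proof, which uses none of the results just listed. Those arguments study the joint behaviour of the dependent cluster sizes. Here, for $\alpha p\le1$, we show that the walk itself is close in probability to a sum of independent terms (Lemma 2).

This approximation has a single proof for the subcritical and critical cases. It need only be checked at one time, because errors at finitely many times add. No moment or covariance of the cluster sizes is computed, and no law of large numbers for them is needed. Section 6 shows that the argument also covers steps that are not exactly stable.

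Several ingredients are borrowed. Continuous-time embedding of urns goes back to Athreya and Karlin [2]. Starting new independent birth processes at the event times of the old ones is the device used for preferential attachment graphs in [1]. Bracketing a cluster between two values of a Yule process is an idea from [9].

## 2. Three textbook facts

**Yule processes** (see [3, Chapter III]). For $s\ge0$, the variable $Z(s)$ is geometric with parameter $e^{-s}$, so $\mathbb EZ(s)^2=2e^{2s}-e^s$. The martingale $M(s)=e^{-s}Z(s)$ converges almost surely and in $L^2$ to a standard exponential variable $W$. By Doob's inequality, $M^*=\sup_{s\ge0}M(s)$ is in $L^2$.

Orthogonality of martingale increments gives
$$\mathbb E\big(Z(s)-e^sW\big)^2=e^{2s}\big(\mathbb EW^2-\mathbb EM(s)^2\big)=e^s.\tag{2}$$
For $0\le u\le v$ we have $0\le Z(u)\le Z(v)$, so
$$\mathbb E\big(Z(v)-Z(u)\big)^2\le\mathbb EZ(v)^2-\mathbb EZ(u)^2\le2(e^{2v}-e^{2u}).\tag{3}$$
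We pass to $\alpha$-th moments by $\mathbb E|X|^\alpha\le(\mathbb EX^2)^{\alpha/2}$.

**Harmonic sums.** If $U_1,U_2,\dots$ are i.i.d. with finite variance, then
$$\sum_{k\le n}\frac{U_k}{k}-(\mathbb EU_1)\log n\quad\text{converges almost surely.}\tag{4}$$
Indeed, $\sum_k(U_k-\mathbb EU_1)/k$ has independent centred terms with summable variances.

**Stable sums.** Given real weights $(c_k)$ independent of $(\xi_k)$, a finite sum $\sum c_k\xi_k$ has conditional characteristic function $\exp(-|\theta|^\alpha\sum|c_k|^\alpha)$.

If $\sum_{k\ge1}|c_k|^\alpha<\infty$ almost surely, the partial sums are therefore conditionally Cauchy in probability. By Lévy's theorem on series of independent terms they converge almost surely, and the formula holds for the infinite sum. In particular, for weights independent of $(\xi_k)$,
$$\sum_k|c_{n,k}|^\alpha\xrightarrow{\ \mathbb P\ }0\quad\Longrightarrow\quad\sum_kc_{n,k}\xi_k\xrightarrow{\ \mathbb P\ }0.\tag{5}$$

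## 3. The embedding and the supercritical case

Let $Z_1,Z_2,\dots$ be independent copies of $Z$, independent of all the $\varepsilon_k$ and $\xi_k$. Define $M_k$, $M_k^*$ and $W_k$ from $Z_k$ as above.

**Lemma 1.** *The walk can be constructed so that*
$$N_k(n)=\varepsilon_kZ_k(T_n-T_k)\qquad(k\le n),$$
*where the times $0=T_1\le T_2\le\cdots$ are functions of $(\varepsilon_k,Z_k)_{k\ge1}$, and*
$$L_n:=T_n-p\log n$$
*converges almost surely to a finite limit $L$.*

*Proof.* We grow a population made of families. If family $k$ is started, it starts at time $T_k$ and has size $Z_k(s-T_k)$ at time $s$. Start family 1 at time $T_1=0$. Suppose that the $n$-th individual has just arrived, at time $T_n$.

- If $\varepsilon_{n+1}=1$, start family $n+1$ at once, so that $T_{n+1}=T_n$.
- If $\varepsilon_{n+1}=0$, let $T_{n+1}$ be the time of the next birth in the existing families.

In both cases exactly one individual is added. Label step $n$ by the family of the $n$-th individual.

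Condition on the history up to the $n$-th arrival. By lack of memory, the $n$ individuals have independent $\mathrm{Exp}(1)$ waiting times until they next give birth, and $\varepsilon_{n+1}$ is independent of these. The smallest waiting time is $\mathrm{Exp}(n)$ and belongs to a uniformly chosen individual. So the labels follow the rule of Section 1, and $N_k(n)$ is as stated.

Moreover, the conditional law of $U_n=n(T_{n+1}-T_n)$ is always $q\,\delta_0+p\,\mathrm{Exp}(1)$. Thus the $U_n$ are i.i.d. with mean $p$ and finite variance. Apply (4) to $T_n=\sum_{k<n}U_k/k$. ∎

The clock $(T_n)$ depends on the $Z_k$. This causes no difficulty, because we use it only through pathwise bounds. By Lemma 1, for $k\le n$,
$$n^{-p}N_k(n)=\varepsilon_k\,k^{-p}e^{L_n-L_k}M_k(T_n-T_k)\le K\,k^{-p}M_k^*,\tag{6}$$
where $K=\exp(2\sup_n|L_n|)$ is almost surely finite.

**Proof of (a).** Since $T_n\to\infty$, (6) shows that almost surely
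$$n^{-p}N_k(n)\to X_k:=\varepsilon_kk^{-p}e^{L-L_k}W_k .$$
As $\alpha p>1$, the series $\sum_kk^{-\alpha p}(M_k^*)^\alpha$ has finite mean, so it is almost surely finite. By (6) and dominated convergence in $k$, almost surely
$$\sum_kX_k^\alpha<\infty\qquad\text{and}\qquad\sum_k\big|n^{-p}N_k(n)-X_k\big|^\alpha\to0 .$$
Hence the series $V$ converges almost surely, and $n^{-p}S_n\to V$ in probability by (5). Now replace $n$ by $\lfloor nt\rfloor$. ∎

## 4. Making the clock deterministic

Put
$$s_{n,k}=p\log\frac nk,\qquad \widetilde S_n=\sum_{k=2}^n\varepsilon_kZ_k(s_{n,k})\,\xi_k,\qquad B_n=\sum_{k=1}^n\Big(\frac nk\Big)^{\alpha p}.$$
The $k$-th term of $\widetilde S_n$ depends only on $(\varepsilon_k,Z_k,\xi_k)$, and these triples are i.i.d. for $k\ge2$.

**Lemma 2.** *If $\alpha p\le1$, then $B_n^{-1/\alpha}(S_n-\widetilde S_n)\to0$ in probability.*

*Proof.* Write $S_n-\widetilde S_n=\sum_{k\le n}D_{n,k}\xi_k$. By (5), it suffices to show that $A_n:=B_n^{-1}\sum_{k\le n}|D_{n,k}|^\alpha$ tends to 0 in probability.

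Fix $\delta>0$. Since $L_n$ converges, there is an almost surely finite index $k_0\ge2$ such that
$$|T_n-T_k-s_{n,k}|=|L_n-L_k|\le\delta\qquad(n\ge k\ge k_0).$$
For these $k$, monotonicity of $Z_k$ gives
$$|D_{n,k}|\le\Delta_{n,k}:=Z_k(s_{n,k}+\delta)-Z_k\big((s_{n,k}-\delta)^+\big).$$
For each of the finitely many $k<k_0$ we have $D_{n,k}=O(n^p)$ almost surely, by (6) and $Z_k(s)\le e^sM_k^*$. Also $n^{\alpha p}=o(B_n)$, because $\sum_kk^{-\alpha p}=\infty$. Therefore, almost surely,
$$A_n\le o(1)+B_n^{-1}\sum_{k=1}^n\Delta_{n,k}^\alpha .$$

The times in $\Delta_{n,k}$ are deterministic, so (3) gives $\mathbb E\Delta_{n,k}^2\le4\sinh(2\delta)\,(n/k)^{2p}$. The last term of the display thus has mean at most $(4\sinh2\delta)^{\alpha/2}$. By Markov's inequality, for every $\eta>0$,
$$\limsup_n\mathbb P(A_n>2\eta)\le\eta^{-1}(4\sinh2\delta)^{\alpha/2}.$$
Let $\delta\to0$. ∎

## 5. The subcritical and critical cases

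**Proof of (b).** Here $B_n\le n/(1-\alpha p)$, so by Lemma 2 we may replace $S$ by $\widetilde S$. Fix $0<t_1<\dots<t_r$ and $\theta_1,\dots,\theta_r\in\mathbb R^d$. For $x>0$ and $n\ge1/t_1$, put
$$v_n(x)=\sum_jZ\Big(p\log\frac{\lfloor nt_j\rfloor}{\lceil nx\rceil}\Big)\theta_j,\qquad v(x)=\sum_jZ\Big(p\log\frac{t_j}{x}\Big)\theta_j .$$
Let $\varepsilon$ be Bernoulli with mean $q$, independent of $Z$. By independence of the triples,
$$\mathbb E\exp\Big(in^{-1/\alpha}\sum_j\langle\theta_j,\widetilde S_{\lfloor nt_j\rfloor}\rangle\Big)=\prod_{k\ge2}\mathbb Ee^{-\varepsilon|v_n(k/n)|^\alpha/n}=\exp\Big(-\int_{1/n}^\infty h_n(x)\,dx\Big),\tag{7}$$
where $h_n(x)=-n\log\mathbb Ee^{-\varepsilon|v_n(x)|^\alpha/n}$.

With $a=\sum_j|\theta_j|$, monotonicity of $Z$ gives
$$|v_n(x)|^\alpha\le H(x):=a^\alpha Z\big(p\log(t_r/x)\big)^\alpha,\qquad\mathbb EH(x)\le2a^\alpha(t_r/x)^{\alpha p}\,\mathbf 1_{\{x\le t_r\}}.$$
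The function $\mathbb EH$ is integrable on $(0,\infty)$ because $\alpha p<1$.

Fix $x\notin\{t_1,\dots,t_r\}$. Since $Z$ is almost surely continuous at any fixed nonzero time, $v_n(x)\to v(x)$ almost surely. Dominated convergence, with bound $H(x)$, gives
$$n\,\mathbb E\big(1-e^{-\varepsilon|v_n(x)|^\alpha/n}\big)\to q\,\mathbb E|v(x)|^\alpha ,$$
so $h_n(x)$ has the same limit.

By Jensen's inequality, $0\le h_n\le\mathbb EH$. Dominated convergence in $x$ now shows that (7) tends to the right side of (1). The limiting exponent is $O(a^\alpha)$, so Lévy's continuity theorem applies. It is homogeneous of degree $\alpha$ in $(\theta_1,\dots,\theta_r)$, so the limit law is strictly $\alpha$-stable. ∎

**Proof of (c).** Now $p=1/\alpha$ and $B_n\sim n\log n$. Put
$$R_n=\sum_{k=2}^n\varepsilon_kW_k\,k^{-p}\,\xi_k .$$
The coefficient of $\xi_k$ in $\widetilde S_n-n^pR_n$ is $\varepsilon_k(Z_k(s_{n,k})-e^{s_{n,k}}W_k)$. By (2), the $\alpha$-th absolute moments of these coefficients sum to at most
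$$\sum_{k\le n}(n/k)^{1/2}\le2n=o(B_n).$$
So (5) and Lemma 2 give
$$\frac{n^{-p}S_n-R_n}{(\log n)^p}\xrightarrow{\ \mathbb P\ }0.\tag{8}$$
Applying (8) with $\lfloor n^t\rfloor$ in place of $n$, we see that it suffices to find the limit of the process $t\mapsto(\log n)^{-p}R_{\lfloor n^t\rfloor}$.

Condition on $(\varepsilon_k,W_k)_{k\ge2}$. This process then starts at 0 and has independent increments. Its increment over $(s,t]$, for $0\le s<t$, has characteristic function
$$\exp\Big(-\frac{|\theta|^\alpha}{\log n}\sum_{n^s<k\le n^t}\frac{\varepsilon_kW_k^\alpha}{k}\Big).$$
The variables $\varepsilon_kW_k^\alpha$, $k\ge2$, are i.i.d. with mean $q\,\Gamma(1+\alpha)$ and finite variance. By (4), the last display converges almost surely to
$$\exp\big(-(t-s)\,q\,\Gamma(1+\alpha)|\theta|^\alpha\big).$$
Multiply over finitely many consecutive intervals and take expectations, using bounded convergence. This proves (c) and completes the proof of the theorem. ∎

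## 6. A by-product: steps that are not exactly stable

This section is not needed for the theorem.

**Corollary.** *The theorem holds unchanged for i.i.d. steps whose characteristic function $\varphi$ satisfies $1-\varphi(\theta)\sim|\theta|^\alpha$ as $\theta\to0$.*

For related results off criticality see [8, 10]. I do not know an earlier proof of (c) in this generality for $\alpha<2$.

*Proof.* Put $\psi=1-\varphi$. There is a constant $C$ with $|\psi(\theta)|\le C|\theta|^\alpha$ for all $\theta$, so
$$\Big|1-\prod_k\varphi(c_k\theta)\Big|\le C|\theta|^\alpha\sum_k|c_k|^\alpha .$$
This gives (5) and the criterion for convergence of series that precedes it. Hence (a), Lemma 2 and (8) hold with the same proofs.

For the remaining two computations we use an elementary fact about complex numbers. If $\max_k|z_{n,k}|\to0$, $\sup_n\sum_k|z_{n,k}|<\infty$ and $\sum_kz_{n,k}\to\lambda$, then $\prod_k(1-z_{n,k})\to e^{-\lambda}$.

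In (b), the characteristic function is such a product, with $z_{n,k}=q\,\mathbb E\psi(n^{-1/\alpha}v_n(k/n))$. The bound $|z_{n,k}|\le C\,\mathbb EH(k/n)/n$ gives the first two conditions. For $x\notin\{t_1,\dots,t_r\}$, the variable $n\psi(n^{-1/\alpha}v_n(x))$ is bounded in modulus by $CH(x)$ and tends almost surely to $|v(x)|^\alpha$. Dominated convergence gives $\sum_kz_{n,k}\to q\int_0^\infty\mathbb E|v(x)|^\alpha dx$, as required.

In (c), condition as before and take $z_{n,k}=\psi(\varepsilon_kW_k(k\log n)^{-p}\theta)$ for $n^s<k\le n^t$. By the Borel–Cantelli lemma, $\sup_kk^{-p}W_k<\infty$ almost surely. Hence
$$z_{n,k}=(1+o(1))\,|\theta|^\alpha\frac{\varepsilon_kW_k^\alpha}{k\log n}$$
uniformly in $k$, and $\max_k|z_{n,k}|\to0$. The other two conditions follow from (4), with $\lambda=(t-s)\,q\,\Gamma(1+\alpha)|\theta|^\alpha$. ∎
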